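\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Apollonian Packings and the Tits Cone: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Whitehead's theorem that the generating function $Z(\s)$ of a bounded Apollonian packing converges absolutely precisely on the interior of the Tits cone, and that this domain is projectively a ball with a tangent cone attached along each circle of a packing. Both descriptions come from one cycle of three implications. The only counting input is that the discs of the packing have finite total area. The proof also shows that outside this domain the series diverges in every ordering of its terms.
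\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The purpose of this article is to simplify the proof of Whitehead's theorem \cite[Theorems 4.3 and 5.2]{Whitehead} on the domain of convergence of the generating function of an Apollonian packing. We begin with the objects involved.

Give $\R^4$ a basis of simple roots $\alpha_1,\dots,\alpha_4$ and the symmetric bilinear form with $(\alpha_i,\alpha_i)=2$ and $(\alpha_i,\alpha_j)=-2$ for $i\neq j$. Let $\omega_1,\dots,\omega_4$ be the dual basis. We write quadruples of curvatures as $\bb=\sum b_i\alpha_i$ and variables as $\s=\sum s_i\omega_i$, and we put $\hgt(\bb)=\sum b_i$ and $h(\s)=\sum s_i$. The Gram matrix $G$ of the simple roots satisfies $G^{-1}=G/16$, so
\begin{equation}\label{forms}
(\bb,\s)=\sum b_is_i,\qquad (\bb,\bb)=4\sum b_i^2-2\hgt(\bb)^2,\qquad 8(\s,\s)=2\sum s_i^2-h(\s)^2 .
\end{equation}
The Apollonian group $W=\langle\sigma_1,\dots,\sigma_4\mid\sigma_i^2=1\rangle$ acts by the reflections $\sigma_i\mathbf{v}=\mathbf{v}-(\mathbf{v},\alpha_i)\alpha_i$, which preserve the form. The vectors $w\omega_i$, for $w\in W$, are called \emph{weights}.

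An Apollonian packing is built from four mutually tangent circles by inscribing a circle in each of the four gaps between them, then in each of the twelve new gaps, and so on. Let $\Pa$ be a bounded packing. Its outer circle has some radius $R$ and is assigned curvature $-1/R$. The other circles bound discs with disjoint interiors inside the outer circle. The curvatures need not be integers. Let $\cc$ be the base quadruple of $\Pa$: among the curvature quadruples of four mutually tangent circles of $\Pa$, it has the least height $\hgt(\cc)$.

We take from the classical theory only the Descartes circle theorem and the resulting description of this construction by words in $W$; see \cite{GLMWY1,GLMWY2}. Start from four circles with curvatures $\cc$ and read a reduced word $w$ from right to left, letting $\sigma_i$ replace the $i$th circle by the other circle tangent to the remaining three. The result is a configuration in $\Pa$ with curvatures $\bb=w\cc$, and
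\begin{equation}\label{descartes}
\hgt(\bb)^2=2\sum b_i^2 .
\end{equation}
The $4\cdot 3^{n-1}$ reduced words of length $n\geq 1$ index the gaps filled at stage $n$, and the last circle produced by $w$ is the one inscribed in its gap. In particular, different words have different last circles.

The generating function of $\Pa$ is
\begin{equation}
Z(\s)=\sum_{w\in W}e^{-(w\cc,\s)},\qquad \s\in\C^4 .
\end{equation}
Define the Apollonian cone $A$ by
\begin{equation}
C=\{\s\in\R^4\mid \text{all } s_i\geq0,\text{ at most one } s_i=0\},\qquad A=\bigcup_{w\in W}w(C).
\end{equation}
In Section \ref{convergence} we prove that $Z(\s)$ converges absolutely if and only if $\Re(\s)\in A$. This is Theorem \ref{theorem:A}. The proof passes through a second set $U$, obtained by moving the timelike cone in the direction of one weight at a time. Convergence on $U$ is easy, because the pairing of $w\cc$ with a weight is a curvature and so is bounded below. At a point of convergence the series has a largest term, which locates the point in $A$. A one-line calculation gives $A\subseteq U$ and closes the cycle. In Section \ref{geometry} we translate the equality $A=U$ into Theorem \ref{theorem:geometry}, which describes $A$ as a ball with tangent cones attached. The identities in \cite{Whitehead} involving theta functions and $\Delta_5$ are independent of these results and are not treated here.

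Whitehead's proof bounds the multiplicity of a quadruple, compares $Z$ with geometric series, and reaches the walls of $C$ by convexity. Divergence then requires an infinite descent and a compactness argument, and the geometric description requires a further argument by density in the boundary. Ahmed et al.\ \cite[Theorems 3.5 and 4.5]{Ahmed} extend both statements to polyhedral packings, which we do not consider. They start from lower bounds on the growth of tuples of curvatures, and they also treat convergence and geometry in turn. The proof below needs no multiplicity bound, limiting argument or density statement. For the orbit of a regular dominant integral weight, convergence on the interior of the Tits cone is classical \cite{Looijenga}, \cite[\S10.6]{Kac}. The vector $\cc$ need be neither regular nor integral, and we use none of that theory.

Several ingredients are borrowed. The area estimate is the familiar reason that the exponent of a packing is at most $2$. Choosing an extremal point of an orbit is the standard way to reach a fundamental chamber \cite[\S1.12]{Humphreys}. Divergence on the edges of $\bar C$ is observed in \cite{Whitehead}. The correspondence between weights and circles, and the relation between the Tits cone and the light cone, go back to Maxwell \cite{Maxwell}; see also Chen and Labb\'e \cite{ChenLabbe}. Our check of that correspondence in Proposition \ref{prop:circles} follows \cite{Whitehead}. The simplification comes from estimating the series directly on $U$ and using its largest term for the converse.

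\section{The Convergence of $Z(\s)$ and the Cone $A$}\label{convergence}

For $\x=\sum x_i\omega_i\in\R^4$, let $m=h(\x)/4$ be the mean of the coordinates and let $r=\big(\sum(x_i-m)^2\big)^{1/2}$. By \eqref{forms}, $(\x,\x)=r^2/4-m^2$. Hence the set of timelike vectors, those with $(\x,\x)<0$, has two components $\pm J$, where
\begin{equation}\label{J}
J=\{\x\in\R^4\mid r<2m\}.
\end{equation}
Each $\sigma_i$ preserves the form and fixes $\sum_{j\neq i}\omega_j\in J$, so $W$ preserves $J$. It therefore preserves
\begin{equation}
U=\{\x+t\p\mid \x\in J,\ t\geq0,\ \p\text{ a weight}\}.
\end{equation}

\begin{proposition}\label{prop:converges}
If $\s\in U$, then $Z(\s)$ converges.
\end{proposition}

\begin{proof}
Write $\s=\x+t\p$ as above, and put $\epsilon=m-r/2>0$, where $m$ and $r$ are those of $\x$. Let $\bb=w\cc$ and $H=\hgt(\bb)$. We have $H>0$, since every curvature other than $-1/R$ exceeds $1/R$. By \eqref{descartes}, $\sum(b_i-H/4)^2=H^2/4$, so the Cauchy-Schwarz inequality gives
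\[
(\bb,\x)=Hm+\sum(b_i-H/4)(x_i-m)\geq Hm-Hr/2=\epsilon H .
\]
If $\p=v\omega_i$ with $v\in W$, then $(\bb,\p)=(v^{-1}w\cc,\omega_i)$ is the curvature of a circle of $\Pa$, so it is at least $-1/R$. Thus
\[
e^{-(w\cc,\s)}\leq e^{t/R}e^{-\epsilon H}\leq 2e^{t/R}\epsilon^{-2}H^{-2}.
\]
For $w\neq1$, let $\rho_w$ be the radius of the last circle produced by $w$. One of the $b_i$ is $\pm1/\rho_w$, so $H^{-2}\leq\rho_w^2$ by \eqref{descartes}. These circles are distinct, and the discs inside the outer circle have total area at most $\pi R^2$. Hence $\sum\rho_w^2<\infty$.
\end{proof}

We say that the terms of $Z(\s)$ \emph{tend to zero} if, for every $\eta>0$, only finitely many $w\in W$ give a term of absolute value at least $\eta$.

\begin{proposition}\label{prop:largest}
If $\s\in\R^4$ and the terms of $Z(\s)$ tend to zero, then $\s\in A$.
\end{proposition}

\begin{proof}
The terms are the numbers $e^{-(\cc,w^{-1}\s)}$. Since they tend to zero, the function $(\cc,\cdot)$ attains a minimum on the orbit $W\s$, at finitely many points. The hypothesis and the conclusion are $W$-invariant, so we may assume that $\s$ is one of these points and has the least value of $h$ among them. From $\sigma_i\s=\s-s_i\alpha_i$ we get
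\[
(\cc,\sigma_i\s)=(\cc,\s)+d_is_i,\qquad h(\sigma_i\s)=h(\s)+4s_i,
\]
where $d_i=-(\cc,\alpha_i)=\hgt(\sigma_i\cc)-\hgt(\cc)\geq0$. A negative $s_i$ would contradict the choice of $\s$, so all $s_i\geq0$. If $s_i=s_j=0$ with $i\neq j$, then the infinite group $\langle\sigma_i,\sigma_j\rangle$ would fix $\s$, and infinitely many terms would be equal. So $\s\in C$.
\end{proof}

\begin{proposition}\label{prop:inclusion}
We have $A\subseteq U$.
\end{proposition}

\begin{proof}
As $U$ is $W$-invariant, it is enough to consider $\s\in C$. By symmetry, assume $s_1\geq s_2\geq s_3\geq s_4\geq0$, so that $s_3>0$. The vector $\x=\s-(s_1-s_2)\omega_1$ has coordinates $(s_2,s_2,s_3,s_4)$. Thus $h(\x)>0$, and by \eqref{forms},
\[
8(\x,\x)=(s_3-s_4)^2-4s_2(s_3+s_4)\leq s_3^2-4s_3^2<0 .
\]
So $\x\in J$ and $\s=\x+(s_1-s_2)\omega_1\in U$.
\end{proof}

\begin{theorem}\label{theorem:A}
We have $A=U$. The series $Z(\s)$ converges absolutely if $\Re(\s)\in A$. At every other $\s\in\C^4$, its terms do not tend to zero.
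\end{theorem}

\begin{proof}
The absolute values of the terms depend only on $\Re(\s)$, so we may take $\s$ real. The three propositions give
\[
\s\in U\ \Longrightarrow\ Z(\s)\text{ converges}\ \Longrightarrow\ \text{its terms tend to zero}\ \Longrightarrow\ \s\in A\ \Longrightarrow\ \s\in U.\qedhere
\]
\end{proof}

In particular, no ordering of the terms makes the series converge when $\Re(\s)\in\partial A$, a possibility left open in \cite[\S5]{Whitehead}. The theorem also shows that $A$ is open, being a union of translates of $J$, and convex, since the terms of $Z$ are positive convex functions on $\R^4$. The Tits cone $\bigcup_w w(\bar C)$ lies between $A$ and $\bar A$, so its interior is $A$.

\section{The Geometry of the Cone $A$}\label{geometry}

It remains to express the equality $A=U$ in terms of circles. We work in the affine chart $E=\{h=1\}$ of $\RP^3$, with the Euclidean metric given by the coordinates $s_i$. By \eqref{J}, $J\cap E$ is an open ball, bounded by the sphere
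\[
N=\{\y\in E\mid(\y,\y)=0\}=\Big\{\y\in E\ \Big|\ \sum y_i^2=\tfrac12\Big\}.
\]
The closed caps $y_i\geq\frac12$ and $y_j\geq\frac12$ on $N$ meet only at $(\omega_i+\omega_j)/2$ when $i\neq j$. So the four circles $y_i=\frac12$ are mutually tangent, and they generate an Apollonian packing $\T$ on $N$.

For $S\in\T$, let $O_S$ be the open cap bounded by $S$, the caps being chosen pairwise disjoint. Let $\p_S$ be the apex of the cone tangent to $N$ along $S$. Let $C_S$ be the union of the half-open segments $[\y,\p_S)$ with $\y\in O_S$. (The apex must be omitted, here and in \cite{Whitehead}, since $Z$ diverges at $\omega_i$.) We first check that the weights lie on the correct side of the plane at infinity.

\begin{proposition}\label{prop:positive}
Every weight $\p$ has $h(\p)>0$.
\end{proposition}

\begin{proof}
Let $\delta=\alpha_1+\alpha_2+\alpha_3+\alpha_4$. Then $h(w^{-1}\omega_i)=(w\delta,\omega_i)$ is the coefficient of $\alpha_i$ in $w\delta$. Apply the letters of the reduced word $w$ to $\delta$ one at a time. Suppose, as is true at the start, that all coefficients are positive and that the coefficient $b$ about to change is less than the sum $\Sigma$ of the other three. Its new value $2\Sigma-b$ exceeds $\Sigma$, and hence exceeds each of the other three. The next letter changes one of those three, so the supposition persists.
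\end{proof}

For a weight $\p$, put $\hat\p=\p/h(\p)\in E$. This point is outside $N$, since $(\p,\p)=\frac18$. The tangent plane to $N$ at $\y$ is given by $(\cdot,\y)=0$, and the ball lies on the side $(\cdot,\y)<0$. Therefore
\[
S(\p)=\{\y\in N\mid(\p,\y)=0\},\qquad O(\p)=\{\y\in N\mid(\p,\y)>0\}
\]
are the circle of contact of the tangent cone from $\hat\p$ and the open cap visible from $\hat\p$.

\begin{proposition}\label{prop:circles}
The circles of $\T$ are the circles $S=S(\p)$, where $\p$ is a weight, and then $\p_S=\hat\p$ and $O_S=O(\p)$. For each $w\in W$, the four circles $S(w\omega_i)$ are mutually tangent.
\end{proposition}

\begin{proof}
On $E$ we have $8(\omega_i,\y)=2y_i-1$. So the $S(\omega_i)$ are the four initial circles, and the caps $O(\omega_i)$ are disjoint. Since $W$ preserves the form and $J$, it acts on $N$ by $\y\mapsto w\y/h(w\y)$, with $h(w\y)>0$. This map carries $S(\p)$ and $O(\p)$ to $S(w\p)$ and $O(w\p)$. Hence the four caps $O(w\omega_i)$ are disjoint and have mutually tangent boundaries.

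The reflection $\sigma_i$ fixes $\omega_j$ for $j\neq i$ and sends $\omega_i$ to $-\omega_i+2\sum_{j\neq i}\omega_j$, which is not a multiple of $\omega_i$. So passing from $w$ to $w\sigma_i$ keeps three of the four circles and replaces the $i$th by the other circle tangent to those three. This is the rule that generates $\T$. Finally, the side of $S=S(\p)$ opposite to $O(\p)$ meets other circles of $\T$, so it cannot be $O_S$.
\end{proof}

\begin{theorem}\label{theorem:geometry}
The cone $A$ lies in the half-space $h>0$, and its image in $\RP^3$ is
\begin{equation}
A\cap E=(J\cap E)\cup\bigcup_{S\in\T}C_S .
\end{equation}
The vertices of each simplex $w(\bar C)\cap E$ are the apexes $\p_S$ of four mutually tangent circles of $\T$. Thus each of its edges joins the apexes of two adjacent cones.
\end{theorem}

\begin{proof}
By Theorem \ref{theorem:A}, $A=U$. Proposition \ref{prop:positive} then shows that $h>0$ on $A$, and that $A\cap E$ is the union of the segments $[\x,\hat\p)$ with $\x\in J\cap E$ and $\p$ a weight. Such a segment stays in the ball until it crosses $N$ at a point of the visible cap $O(\p)$. Conversely, the ray from $\hat\p$ through any point of $O(\p)$ enters the ball at that point. So for fixed $\p$, the segments sweep out exactly $(J\cap E)\cup C_{S(\p)}$. The formula now follows from Proposition \ref{prop:circles}. So does the last assertion, because the vertices of $w(\bar C)\cap E$ are the points $\hat\p$ for $\p=w\omega_1,\dots,w\omega_4$.
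\end{proof}

\end{document}
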